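\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\noindent\textbf{Proof:}}{\hfill$\Box$\medskip}

\renewcommand{\P}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\Var}{{\bf Var}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\Err}{\mathcal E}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Tight bounds for parallel quantum mean estimation}
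\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately a quantum algorithm can estimate the mean of a
random variable with $d$ rounds of $p$ parallel calls to a circuit that samples
it. The answer is an interpolation norm of the variable. Up to absolute
constant factors in error and depth, it is attained by an algorithm that knows
nothing about the distribution, and it is optimal locally at every
distribution. The proofs use approximate eigenvectors of the
Kothari--O'Donnell unitary, entangled phase measurements, the secant method and
convex duality.

As an application we find which Monte Carlo speedups can be parallelized. For
variables bounded by $b$ with standard deviation at most $\sigma\le b$, the
optimal error is of order $\sigma/(pd)+\min\{b/(pd^2),\sigma/(d\sqrt p)\}$. The
least depth at which $O(1/\eps)$ calls give error $\eps$ is of order
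$\eps^{-1/(q-1)}$ under a bound on the $q$th moment, $q\ge2$, and of order
$\sqrt{\log(1/\eps)}$ for sub-Gaussian variables.

We also determine the tradeoff between width and depth for distinguishing any
two distributions or density matrices. At constant depth the number of calls is
of the order of the inverse total variation (or trace) distance. For
distributions and width one we recover Belovs' inverse Hellinger distance.
\end{abstract}

\section{Introduction}

\subsection{Quantum Monte Carlo with bounded depth}
This paper concerns the estimation of $\mu=\E[Y]$, where $Y$ is a real random
variable sampled by a circuit that may be run coherently, forwards and
backwards. Write $\sigma(Y)$ for the standard deviation. Classically, $n$
samples give error $\sigma(Y)/\sqrt n$. Following work
in~\cite{BHMT,Heinrich,Montanaro,Hamoudi}, Kothari and O'Donnell~\cite{KO}
showed that $n$ quantum calls give error $O(\sigma(Y)/n)$, which is optimal in
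the worst case~\cite{NW}. Their calls are made one after another.

Suppose instead that we have $p$ processors and time for only $d$ calls on
each. We call this a {\em $(p,d)$-algorithm}. For unstructured search, $p$
processors gain only a factor $\sqrt p$~\cite{Zalka}, and the same was claimed
for approximate counting~\cite{Burchard}. Oshio, Wada and Yamamoto~\cite{OWY}
found an error in the latter argument and showed that a probability can be
estimated to within $\eps$ in depth $O(1/(p\eps)+\log p)$. They remarked that
their technique seems specific to amplitude estimation, and raised the problem
of finding which quantum algorithms admit this $1/p$ scaling.

We solve this problem for mean estimation and for testing between two
hypotheses. The bounds hold instance by instance, for all widths and depths,
and lose no logarithmic factors. We describe three consequences first, and then
give the definitions and the general theorems.

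Throughout, $f\asymp g$ means that $f/g$ lies between two positive absolute
constants, and $d_0$ is a sufficiently large absolute constant. For a class
$\mathcal Y$ of finitely supported laws, $R_{p,d}(\mathcal Y)$ is the infimum of
the errors that $(p,d)$-algorithms can guarantee with probability $2/3$ on all
variables with law in $\mathcal Y$.

\subsection{Bounded Variables}
\begin{theorem}[``Parallel Bernstein Bound''] \label{thm:bernstein}
Let $0<\sigma\le b$, and let $\mathcal Y$ be defined by $|Y|\le b$ and
$\sigma(Y)\le\sigma$. For all $p\ge1$ and $d\ge d_0$,
\[
R_{p,d}(\mathcal Y)\asymp
\frac{\sigma}{pd}+\min\Big\{\frac{b}{pd^2},\frac{\sigma}{d\sqrt p}\Big\}.
\]
\end{theorem}

Thus once $d\ge b/\sigma$, a $(p,d)$-algorithm does as well as a sequential one
with $pd$ calls, however large $p$ is. If only the variance is bounded, then $p$
processors gain only a factor $\sqrt p$.

\begin{remark}
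Applying~\cite{OWY} to the rescaled variable gives error $O(b/(pd))$, provided
that $d$ is at least a constant times $\log p$. It is noted there that for a
Bernoulli variable of mean $a$ the factor $\sqrt{a(1-a)}$ of sequential
amplitude estimation is lost. Theorem~\ref{thm:estimation} below gives error
$O(\sqrt{a(1-a)}/(pd)+1/(pd^2))$, which is the sequential bound of~\cite{BHMT}
divided by $p$.
\end{remark}

\subsection{Heavy and Light Tails}
For unbounded variables the necessary depth is set by the tails.

\begin{theorem}[``Tails Determine Depth''] \label{thm:tails}
Let $p\ge1$ and $d\ge d_0$. For the class $\mathcal Y_q$ defined by
$\E[|Y|^q]\le1$, where $q>1$,
\[
R_{p,d}(\mathcal Y_q)\asymp\frac1{pd}+\Big(\frac1{pd^2}\Big)^{1-1/q}.
\]
For the class $\mathcal G$ defined by $\E[\exp(Y^2)]\le2$,
\[
R_{p,d}(\mathcal G)\asymp\frac1{pd}+\frac{\sqrt{\log(2pd^2)}}{pd^2}.
\]
\end{theorem}

The full quadratic speedup means error $\eps$ with $pd=O(1/\eps)$. By the
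theorem, the least depth that allows it is of order $\eps^{-1/(q-1)}$ for
$\mathcal Y_q$ with $q\ge2$, and of order $\sqrt{\log(1/\eps)}$ for $\mathcal G$.

\subsection{Distinguishing Two Distributions}
Let $P\ne Q$ be known distributions at Hellinger distance $H$. Classically it
takes $\Theta(1/H^2)$ samples to tell them apart. Belovs~\cite{Belovs} showed
that the sequential quantum complexity is $\Theta(1/H)$. The total variation
distance lies between $H^2$ and $H$, up to constants, and it turns out to be the
relevant distance at constant depth.

\begin{theorem}[``Constant Depth Measures Total Variation''] \label{thm:tv}
The least $p$ for which a $(p,d_0)$-algorithm distinguishes $P$ from $Q$ with
error probability at most $1/3$ satisfies $p\asymp1/\|P-Q\|_1$. The same holds
for two density matrices, with the trace norm.
\end{theorem}

\subsection{Samplers and Parallel Algorithms}
We combine the input model of~\cite{KO} with parallel queries as
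in~\cite{Zalka,JMW}.

\begin{definition}
Let $\Omega$ be a finite set. A {\em sampler} is a unitary $A$ on
$\C^\Omega\otimes\C^M$, for some $M$. It is a {\em sampler for the density
matrix $\rho$} if $A\ket0$ has reduced state $\rho$ on $\C^\Omega$. It is a
{\em sampler for the distribution $P$} if the diagonal of this reduced state is
$P$. We identify distributions with diagonal density matrices when convenient.
\end{definition}

\begin{definition}
A {\em call} is an application of
$\proj0\otimes I+\proj1\otimes A+\proj2\otimes A^{-1}$. A
{\em $(p,d)$-algorithm} has at most $d$ rounds, each consisting of at most $p$
calls on disjoint registers. Between rounds it may perform any operations and
measurements that do not depend on $A$. We call $p$ the {\em width} and $d$ the
{\em depth}.
\end{definition}

An algorithm knows $\Omega$, $M$ and, for mean estimation, the function
$Y:\Omega\to\R$. To solve a task it must work for every $M$ and every admissible
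sampler. Only calls are counted. A $(kp,d)$-algorithm can be run as a
$(p,kd)$-algorithm, so constant factors in the width can be moved to the depth.

\subsection{Two Interpolation Norms}
For $f:\Omega\to\R$ write $\osc(f)=\max f-\min f$.

\begin{definition} \label{def:err}
For a distribution $P$ on $\Omega$ and $Y:\Omega\to\R$ let
\begin{equation} \label{eq:err}
\Err_{p,d}(Y;P)=\inf_{Y=Y_1+Y_2}
\Big(\E[|Y_1|]+\frac{\sigma(Y_2)}{pd}+\frac{\osc(Y_2)}{pd^2}\Big),
\end{equation}
where $Y_1,Y_2:\Omega\to\R$ and moments are taken under $P$.
\end{definition}

This is a seminorm in $Y$ that vanishes on constants. We omit $P$ when it is
clear from the context.

\begin{definition} \label{def:kappa}
For density matrices $\rho_0,\rho_1$ with average $\rho=(\rho_0+\rho_1)/2$ let
\[
\kappa_d(\rho_0,\rho_1)=\max\big\{\tr[X(\rho_1-\rho_0)]:\ X=X^*,\
\|X\|\le d^2,\ \tr[\rho X^2]\le d^2\big\}.
\]
\end{definition}

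Multiplying $d$ by $k\ge1$ changes either quantity by a factor of at most $k^2$.
For distributions $P,Q$ we may replace $X$ by its diagonal, since this increases
neither $\|X\|$ nor $\tr[\rho X^2]$. So, with $S=(P+Q)/2$,
\begin{equation} \label{eq:kappa_classical}
\kappa_d(P,Q)=\max\big\{\E_Q[f]-\E_P[f]:\ |f|\le d^2,\ \E_S[f^2]\le d^2\big\}.
\end{equation}

\subsection{Statements of the main results}
\begin{theorem} \label{thm:estimation}
There is an absolute constant $C$ such that the following hold for all integers
$p,d\ge1$ and all $Y:\Omega\to\R$.
\begin{enumerate}
\item[(a)] There is a $(p,Cd)$-algorithm which, given a sampler for an arbitrary
unknown distribution $P$, outputs $\hat\mu$ such that with probability at least
$3/4$,
\[
|\hat\mu-\E_P[Y]|\le C\,\Err_{p,d}(Y;P).
\]
\item[(b)] For every $P$ there is a distribution $Q$, with $|Q-P|\le10^{-4}P$
pointwise, such that no $(p,d)$-algorithm estimates the mean of $Y$ with error
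less than $10^{-5}\Err_{p,d}(Y;P)$, with probability at least $2/3$, on all
samplers for $P$ and all samplers for $Q$.
\end{enumerate}
\end{theorem}

In part (b) the values of $\Err_{p,d}$ under $P$ and $Q$ are within a factor $2$
of each other. So the algorithm of part (a) is optimal up to constants even
against algorithms that are promised that the distribution is $P$ or $Q$.

\begin{theorem} \label{thm:testing}
There is an absolute constant $C$ such that the following hold for all integers
$p,d\ge1$ and all density matrices $\rho_0,\rho_1$.
\begin{enumerate}
\item[(a)] If $p\,\kappa_d(\rho_0,\rho_1)\ge C$, then a $(p,Cd)$-algorithm
distinguishes samplers for $\rho_0$ from samplers for $\rho_1$ with error
probability at most $1/4$.
\item[(b)] If $p\,\kappa_d(\rho_0,\rho_1)\le1/1600$, then no $(p,d)$-algorithm
does so with error probability at most $1/3$.
\end{enumerate}
Both statements also hold for samplers for two distributions.
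\end{theorem}

We make no attempt to optimize the constants.

\subsection{Road Map}
\begin{itemize}
\item Section~\ref{sec:background} states the sequential subroutines that we use.

\item In Section~\ref{sec:phase} we attach to a guess $c$ for the mean a state
that one processor can prepare in depth $O(d)$. In a further $O(d)$ calls, and in
suitable units, this state picks up a phase proportional to $\mu-c$, with an
error quadratic in $\mu-c$. Entangled processors add these phases. The constant
of proportionality is unknown, and comparing two guesses eliminates it.

\item In Section~\ref{sec:upper} a constant number of such steps give the upper
bound when the variance and range are known. We then show how to find a nearly
optimal decomposition in~(\ref{eq:err}) in depth $O(d)$.

\item The lower bounds are proved in Section~\ref{sec:lower}. By duality we pass
from $\rho_0$ to $\rho_1$ in six steps. Each step is either a small rotation or a
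change of small probability, and each kind has its own hybrid argument.

\item Theorems~\ref{thm:bernstein}, \ref{thm:tails} and~\ref{thm:tv} are deduced
in Section~\ref{sec:applications}.
\end{itemize}

\subsection{Related Work}
The closest results are those of~\cite{OWY} and~\cite{KO}. The unitary $U_c$ of
Section~\ref{sec:phase}, and the role of the vector $(1+iy)\psi$ in its analysis,
are due to Kothari and O'Donnell. Their algorithm starts from $\psi$. Ours
prepares $(1+iy)\psi$ itself, which keeps the error small enough to be shared
among arbitrarily many processors. Truncation at an estimated quantile follows
Hamoudi~\cite{Hamoudi}.

Adding phases with a cat state is standard in quantum metrology~\cite{GLM}. It
was applied to amplitude estimation in~\cite{KOS,Braun,OWY} and to ground state
energies in~\cite{KM}. We resolve the ambiguity modulo $2\pi$ by robust phase
estimation~\cite{Higgins,KLY}, as does~\cite{OWY}.

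Another line of work treats shallow runs that are not entangled with one
another~\cite{GKLPZ,EK,AGK}. In that model the worst case error of amplitude
estimation is of order $1/(d\sqrt p)$. Theorem~\ref{thm:bernstein} shows that
under a variance bound alone, entanglement does not improve on this rate.

The hybrid arguments that we use go back to~\cite{BBBV,Zalka}. Lower bounds that
compare each distribution with a nearby one were proved for classical mean
estimation in~\cite{DLSV}.

\section{Background: Sequential Subroutines} \label{sec:background}
The algorithms in this section have width one, and they accept a sampler for an
arbitrary unknown distribution. We state them with success probability $0.99$,
which is obtained by taking the median of a constant number of runs.

\begin{theorem}[\cite{KO}] \label{thm:ko}
For every $n\ge1$, with $O(n)$ calls one can output $\hat\mu$ such that
$|\hat\mu-\E[Y]|\le\sigma(Y)/n$ with probability at least $0.99$.
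\end{theorem}

\begin{theorem}[\cite{BHMT}] \label{thm:bhmt}
Suppose that a unitary circuit with $O(1)$ calls accepts with probability $a$.
For every integer $n\ge1$, with $O(n)$ calls one can output $\hat a\in[0,1]$ such
that $|\hat a-a|\le2\pi\sqrt a/n+\pi^2/n^2$ with probability at least $0.99$.
\end{theorem}

For $0<u\le1$ let $\Theta(u)=\max\{t:\P[Y\ge t]\ge u\}$. Then
$\P[Y>\Theta(u)]<u\le\P[Y\ge\Theta(u)]$.

\begin{theorem}[\cite{Hamoudi}] \label{thm:quantile}
There is an absolute constant $c_0\in(0,1)$ such that for every $u\in(0,1)$, with
$O(1/\sqrt u)$ calls one can output $t$ satisfying
$\Theta(u)\le t\le\Theta(c_0u)$ with probability at least $0.99$.
\end{theorem}

We also need amplitude amplification in the following form.

\begin{lemma}[\cite{BHMT}] \label{lem:amplify}
Let $B$ be a unitary circuit with one call, let $\Pi$ be a known projection, and
let $K$ be an odd positive integer with $K\|\Pi B\ket0\|\le1$. There is a circuit
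$B'$ with $K$ calls such that $\Pi B'\ket0=\lambda\,\Pi B\ket0$ for some
$\lambda\in[2K/\pi,K]$.
\end{lemma}

\begin{proof}
Write $\|\Pi B\ket0\|=\sin\theta$ with $\theta\in[0,\pi/2]$, and apply $(K-1)/2$
amplification steps. They multiply $\Pi B\ket0$ by
$\lambda=\sin(K\theta)/\sin\theta\le K$, read as $K$ if $\theta=0$. Since
$K\theta\le\frac\pi2K\sin\theta\le\frac\pi2$, we have
$\sin(K\theta)\ge\frac2\pi K\theta\ge\frac2\pi K\sin\theta$.
\end{proof}

\section{Approximate Eigenvectors and Their Phases} \label{sec:phase}
In this section we fix $d$, write $\mu=\E[Y]$ and $\psi=A\ket0$, and assume that
\begin{equation} \label{eq:normal}
\sigma(Y)\le d,\qquad \osc(Y)\le d^2.
\end{equation}
Functions on $\Omega$ act by multiplication on the first factor of
$\C^\Omega\otimes\C^M$. Inner products are linear in the second argument.

\subsection{The state attached to a guess}
For $c\in\R$ put $y=(Y-c)/d$ and define
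\[
U_c=(2\proj\psi-I)\,\frac{1-iy}{1+iy},\qquad
v_c=\frac{(1+iy)\psi}{\|(1+iy)\psi\|},\qquad
z(c)=\langle v_c,U_c^{-d}v_c\rangle.
\]
The operator $U_c$ is unitary. A controlled application of $U_c^{-1}$ takes two
calls, since $2\proj\psi-I=A(2\proj0-I)A^{-1}$. Let
\[
\beta=\frac{2}{1+\Var[Y]/d^2}\in[1,2].
\]
The algorithm does not know $\beta$. What matters is that $\beta$ does not depend
on $c$.

\begin{lemma} \label{lem:eigen}
If $x=\mu-c$ satisfies $|x|\le1$, then
\[
|z(c)-1-i\beta x|\le4x^2,\qquad |z(c)-e^{i\beta x}|\le6x^2.
\]
\end{lemma}

\begin{proof}
Write $U=U_c$, $v=v_c$, $w=(1+iy)\psi$ and $m=\E[y]=x/d$. Let
$\nu=\|w\|^2=1+\Var[Y]/d^2+m^2$. We have
\[
Uw=(2\proj\psi-I)(1-iy)\psi=2(1-im)\psi-(1-iy)\psi=w-2im\psi.
\]
Since $\langle w,\psi\rangle=1-im$, it follows that
\[
\langle v,Uv\rangle=1-\frac{2im}{\nu}-\frac{2m^2}{\nu},\qquad
\|(U-I)v\|^2=\frac{4m^2}{\nu}.
\]
For a complex number $\zeta$ of modulus one,
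\[
|\zeta^d-1-d(\zeta-1)|=|\zeta-1|\,\Big|\sum_{j=0}^{d-1}(\zeta^j-1)\Big|
\le\frac{d(d-1)}2|\zeta-1|^2.
\]
Integrating this against the spectral measure of $U$ at $v$ gives
\[
\Big|\langle v,U^dv\rangle-1+\frac{2ix}{\nu}\Big|
\le\frac{2d(d-1)m^2}{\nu}+\frac{2dm^2}{\nu}\le2x^2.
\]
Now $z(c)$ is the complex conjugate of $\langle v,U^dv\rangle$, and
$|2x/\nu-\beta x|\le2m^2|x|\le2x^2$. This proves the first bound. The second
follows from $|e^{i\beta x}-1-i\beta x|\le\beta^2x^2/2\le2x^2$.
\end{proof}

\begin{lemma} \label{lem:prepare}
Suppose that $|\mu-c|\le1$. For every integer $n\ge1$ there is a
$(200n,2d+1)$-algorithm that produces $n$ exact copies of $v_c$ with probability
at least $1-e^{-9n}$.
\end{lemma}

\begin{proof}
By~(\ref{eq:normal}) we have $|y|\le(d^2+1)/d\le2d$ on $\Omega$. So $|1+iy|\le K$,
where $K=2d+1$. Prepare $\psi$ and rotate a new qubit so that its state $\ket1$
has amplitude $(1+iy)/(2K)$. The component flagged by $\ket1$ is a multiple of
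$v_c$ with squared norm $\nu/(4K^2)$, where $1\le\nu\le3$ is as above. Apply
Lemma~\ref{lem:amplify} and measure the flag. With probability at least
$1/\pi^2>1/10$ we see $1$, and then we hold $v_c$. Do this on $200n$ processors.
The expected number of successes is at least $20n$, and the claim follows from
the Chernoff bound.
\end{proof}

\subsection{Adding phases across processors}
The next lemma is a form of robust phase estimation~\cite{Higgins,KLY}.

\begin{lemma} \label{lem:readout}
Let $v$ be a unit vector and $V$ a unitary. Suppose that
$|\langle v,Vv\rangle-e^{i\phi}|\le\gamma$, where $\phi\in[-1,1]$ is unknown and
$\gamma\in(0,1/8]$ is known. By applying controlled-$V$ once to each of
$O(1/\gamma)$ copies of $v$, all at the same time, one can output $\hat\phi$ such
that $|\hat\phi-\phi|\le17\gamma$ with probability at least $0.99$.
\end{lemma}

\begin{proof}
Let $z=\langle v,Vv\rangle$. Take $k$ copies of $v$, and let the $k$ qubits of a
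cat state control $V$ on one copy each. The result is
\[
\frac1{\sqrt2}\big(\ket{0^k}\otimes v^{\otimes k}
+\ket{1^k}\otimes(Vv)^{\otimes k}\big).
\]
On the control qubits, the Pauli observables $\mathsf X^{\otimes k}$ and
$\mathsf Y\otimes\mathsf X^{\otimes(k-1)}$ have expectations $\Real z^k$ and
$\Imag z^k$.

Let $J\ge0$ be maximal with $2^J\gamma\le1/8$. For each $0\le j\le J$ run
$O(J-j+1)$ such experiments with $k=2^j$. By Hoeffding's inequality they give
$w_j\in\C$ with $|w_j-z^{2^j}|\le1/8$, except with probability
$0.01\cdot2^{-(J-j+1)}$. All experiments run at once, and they use
$\sum_jO(2^j(J-j+1))=O(1/\gamma)$ copies. As $|z|\le1$, we have
$|z^k-e^{ik\phi}|\le k\gamma$. So with probability at least $0.99$ the number
$t=\phi$ satisfies
\begin{equation} \label{eq:consistent}
|w_j-e^{i2^jt}|\le1/4\qquad\text{for all }0\le j\le J.
\end{equation}
Output any $t=\hat\phi\in[-1,1]$ satisfying~(\ref{eq:consistent}), and let
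$\delta=\hat\phi-\phi$. Then $|e^{i2^j\delta}-1|\le1/2$, so $2^j\delta$ is within
$\pi/3$ of $2\pi\Z$ for every $j\le J$. Since $|\delta|\le2$, this gives
$|\delta|\le\pi/3$, and by induction $|2^j\delta|\le\pi/3$ for all $j\le J$. Hence
$|\delta|\le2^{-J}\pi/3\le17\gamma$.
\end{proof}

\subsection{A secant step}
\begin{lemma} \label{lem:secant}
Suppose that we know $c$ and $0<h\le10^{-3}$ with $|\mu-c|\le h$. There is an
$(O(h^{-2}),O(d))$-algorithm that outputs $c'$ such that $|\mu-c'|\le10^3h^2$ with
probability at least $0.97$.
\end{lemma}

\begin{proof}
Let $c_\pm=c\pm h$ and $\phi_\pm=\beta(\mu-c_\pm)$. We have $|\mu-c_\pm|\le2h$. So
$|\phi_\pm|\le1$, and Lemma~\ref{lem:eigen} gives
$|z(c_\pm)-e^{i\phi_\pm}|\le24h^2$. Apply Lemmas~\ref{lem:prepare}
and~\ref{lem:readout} with $v=v_{c_\pm}$ and $V=U_{c_\pm}^{-d}$. With probability
at least $0.97$ we obtain estimates with
\[
|\hat\phi_\pm-\phi_\pm|\le\xi:=408h^2\le h/2.
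\]
Put
\[
r=\frac{\phi_-}{\phi_--\phi_+},\qquad
\hat r=\frac{\hat\phi_-}{\hat\phi_--\hat\phi_+},\qquad c'=c_-+2h\hat r.
\]
Since $\phi_--\phi_+=2\beta h$, we have $\mu=c_-+2hr$, $0\le r\le1$ and
$\hat\phi_--\hat\phi_+\ge h$. Also $(1-r)\phi_-+r\phi_+=0$. Therefore
\[
|\hat r-r|=\frac{|(1-r)\hat\phi_-+r\hat\phi_+|}{\hat\phi_--\hat\phi_+}
\le\frac\xi h,
\]
and $|c'-\mu|\le2\xi\le10^3h^2$.
\end{proof}

\section{Upper Bounds} \label{sec:upper}
The algorithms below run in stages. If a stage fails, a later instruction may be
undefined. In that case we stop with an arbitrary output, so the bounds on width
and depth always hold.

\subsection{Known variance and range}
Iterating Lemma~\ref{lem:secant} from constant accuracy would take about
$\log\log p$ stages. A grid search at the start brings this down to a constant.

\begin{proposition} \label{prop:known}
Suppose that we know $s>0$ with $\sigma(Y)\le s$ and $\osc(Y)\le ds$. There is an
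$(O(p),O(d))$-algorithm that estimates $\E[Y]$ to within $O(s/(pd))$ with
probability at least $0.9$.
\end{proposition}

\begin{proof}
Multiply $Y$ by $d/s$. Then~(\ref{eq:normal}) holds, and we want error $O(1/p)$.
By Theorem~\ref{thm:ko} we can find, in depth $O(d)$ and with probability $0.99$,
a number $g_0$ with $|\mu-g_0|\le1/16$. If $p\le9000^4$ we output $g_0$.

Otherwise let $\eps=p^{-1/4}$ and consider the grid
$G=\{g_0+j\eps:j\in\Z,\ |j\eps|\le1/16\}$. All its points are within $1/8$ of
$\mu$, and one of them is within $\eps$ of $\mu$. By Lemma~\ref{lem:eigen},
\begin{equation} \label{eq:grid}
\tfrac12|\mu-c|\le|\Imag z(c)|\le\tfrac52|\mu-c|\qquad(c\in G).
\end{equation}
For every $c\in G$, in parallel, prepare $n$ copies of $v_c$, where $n$ is a
sufficiently large constant times $\eps^{-2}\log(1/\eps)$. On each copy run the
experiment from the proof of Lemma~\ref{lem:readout} with $k=1$ and $V=U_c^{-d}$.
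By Lemma~\ref{lem:prepare}, Hoeffding's inequality and a union bound, with
probability at least $0.98$ this estimates every $\Imag z(c)$ to within $\eps$.
The width is $O(\eps^{-3}\log(1/\eps))=O(p)$ and the depth is $O(d)$.

Let $g_1$ be the grid point whose estimate has the smallest absolute value.
By~(\ref{eq:grid}), $|\Imag z(g_1)|\le\frac52\eps+2\eps$, and so
$|\mu-g_1|\le h_1:=9p^{-1/4}\le10^{-3}$. Now apply Lemma~\ref{lem:secant} twice.
The error bounds become
\[
h_2=10^3h_1^2\le h_1,\qquad h_3=10^3h_2^2=O(1/p),
\]
and the width used is $O(h_2^{-2})=O(p)$. The total failure probability is at most
$0.01+0.02+2\cdot0.03<0.1$.
\end{proof}

\subsection{Finding the truncation levels}
From now on we write
\[
\tau=\frac1{pd^2}.
\]
This is the order of the smallest probability that parallel search can detect. We
will truncate $Y$ at tail probability about $\tau$.

\begin{lemma} \label{lem:levels}
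There is an absolute constant $c_1>0$ and an $(O(p),O(d))$-algorithm that outputs
$t_-\le t_+$ such that, with probability at least $0.94$,
\begin{equation} \label{eq:levels}
\P[Y>t_+]\le\tau,\quad \P[Y\ge t_+]\ge c_1\tau,\quad
\P[Y<t_-]\le\tau,\quad \P[Y\le t_-]\ge c_1\tau.
\end{equation}
Here the probabilities are over $Y$, with $t_\pm$ fixed.
\end{lemma}

\begin{proof}
Let $c_1=\min\{c_0/9,1/5000\}$ and $K=2d+1\le3d$. Draw one sample $y_0$ of $Y$.
Theorem~\ref{thm:quantile} with $u=K^{-2}$ gives, with probability $0.99$, a number
$t$ with
\[
\P[Y>t]\le K^{-2},\qquad \P[Y\ge t]\ge c_0K^{-2}\ge c_1\tau.
\]
On each of $5p$ processors apply Lemma~\ref{lem:amplify} to the event $\{Y>t\}$,
measure the outcome $\omega\in\Omega$, and keep it if $Y(\omega)>t$. A given
processor keeps a given such $\omega$ with probability $\lambda^2P(\omega)$, where
$d^2\le\lambda^2\le9d^2$. Let $t_+$ be the maximum of $t$, $y_0$ and the values of
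$Y$ at the kept outcomes.

The set $T=\{\omega:\P[Y\ge Y(\omega)]<c_1\tau\}$ has probability less than
$c_1\tau$. So the chance that the first sample or a kept outcome lies in $T$ is at
most $(1+45pd^2)c_1\tau\le46c_1<0.01$. If none does, then
$\P[Y\ge t_+]\ge c_1\tau$.

If $t\ge\Theta(\tau)$ then $\P[Y>t_+]\le\tau$. Otherwise the event
$\{Y\ge\Theta(\tau)\}$, which has probability at least $\tau$, is contained in
$\{Y>t\}$. Each processor keeps an outcome from it with probability at least
$d^2\tau=1/p$. So $t_+\ge\Theta(\tau)$, and again $\P[Y>t_+]\le\tau$, except with
probability $e^{-5}<0.01$.

Define $t_-$ by the same procedure applied to $-Y$, with the same first sample.
Then $t_-\le y_0\le t_+$.
\end{proof}

\begin{lemma} \label{lem:clip}
Suppose that $t_-\le t_+$ satisfy~(\ref{eq:levels}). Let $b=t_+-t_-$ and
$\bar Y=\chi(Y)$, where $\chi(x)=\min\{\max\{x,t_-\},t_+\}$. Then
\[
\E[|Y-\bar Y|]+\frac{\sigma(\bar Y)}{pd}+b\tau=O(\Err_{p,d}(Y)).
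\]
\end{lemma}

\begin{proof}
Fix a decomposition $Y=Y_1+Y_2$, and let $e$ be its cost in~(\ref{eq:err}). It is
enough to show that each of the three terms is $O(e)$. Let $a_-=\min Y_2$ and
$a_+=\max Y_2$, so that $(a_+-a_-)\tau\le e$.

On $\{Y\ge t_+\}$ we have $Y_1\ge t_+-a_+$, and on $\{Y\le t_-\}$ we have
$-Y_1\ge a_--t_-$. Since $\E[|Y_1|]\le e$, the lower bounds in~(\ref{eq:levels})
give
\begin{equation} \label{eq:overshoot}
(t_+-a_+)\tau\le e/c_1,\qquad (a_--t_-)\tau\le e/c_1.
\end{equation}
Hence $b\tau\le(1+2/c_1)e$.

Next, $(Y-t_+)_+\le|Y_1|+(a_+-t_+)_+1_{\{Y>t_+\}}$, and
$a_+-t_+\le(a_+-a_-)+(a_--t_-)$. By~(\ref{eq:levels}) and~(\ref{eq:overshoot}),
$\E[(Y-t_+)_+]\le(2+1/c_1)e$. The lower tail is symmetric, so
$\E[|Y-\bar Y|]=O(e)$.

Finally, $\chi$ is $1$-Lipschitz and its range has length $b$. Thus
$\sigma(\chi(Y_2))\le\sigma(Y_2)$ and $(\bar Y-\chi(Y_2))^2\le b|Y_1|$. Using
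$1/(pd)\le\sqrt\tau$ we get
\[
\frac{\sigma(\bar Y)}{pd}\le\frac{\sigma(Y_2)}{pd}+\sqrt{b\tau\,\E[|Y_1|]}=O(e).
\]
\end{proof}

\subsection{Arbitrary variables}
We now prove Theorem~\ref{thm:estimation}(a).\medskip

\begin{proof}
Find $t_\pm$ by Lemma~\ref{lem:levels}, and define $b$ and $\bar Y$ as in
Lemma~\ref{lem:clip}. If $b=0$ we output $t_+$, and that lemma bounds the error.

Otherwise we estimate the variance of $\bar Y$. With two calls we can prepare
independent copies $\bar Y,\bar Y'$ and accept with probability
$(\bar Y-\bar Y')^2/b^2$. The acceptance probability of this circuit is
$a=2\Var[\bar Y]/b^2$. Theorem~\ref{thm:bhmt} with $n=6d$ gives, with probability
$0.99$, a number $\hat a\ge0$ with
\[
|\hat a-a|\le\frac a2+\frac{3\pi^2}{n^2}\le\frac a2+\frac1{d^2}.
\]
Put $s=b\sqrt{\hat a+d^{-2}}$. Then
\[
\sigma(\bar Y)\le s,\qquad \osc(\bar Y)\le b\le ds,\qquad
s^2\le3\Var[\bar Y]+2b^2/d^2.
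\]
Apply Proposition~\ref{prop:known} to $\bar Y$ with this $s$. Its output satisfies
\[
|\hat\mu-\E[Y]|\le\E[|Y-\bar Y|]+O\Big(\frac{\sigma(\bar Y)}{pd}+b\tau\Big)
=O(\Err_{p,d}(Y))
\]
by Lemma~\ref{lem:clip}. The failure probability is at most $0.06+0.01+0.1<1/4$.
The algorithm has width $O(p)$ and depth $O(d)$, so it can be run with width $p$
and depth $O(d)$.
\end{proof}

\subsection{Testing}
Theorem~\ref{thm:testing}(a) follows by estimating the mean of an optimal
observable.\medskip

\begin{proof}
Let $X$ attain the maximum in Definition~\ref{def:kappa}. Follow the sampler by a
unitary on $\C^\Omega$ that diagonalizes $X$, and let $Y$ be the eigenvalue. For two
distributions take instead $Y=f$ from~(\ref{eq:kappa_classical}). The means of $Y$
under the two hypotheses are known and differ by $\kappa_d$. Under either
hypothesis $\E[Y^2]\le2d^2$ and $\osc(Y)\le2d^2$, so $\Err_{p,d}(Y)\le4/p$. If
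$p\kappa_d$ exceeds a large enough constant, then
Theorem~\ref{thm:estimation}(a) gives error less than $\kappa_d/2$, and we choose
the nearer mean.
\end{proof}

\section{Lower Bounds} \label{sec:lower}

\subsection{Averaging over samplers}
We will compare several states in turn, with different samplers in different
comparisons. So we first make the acceptance probability depend on the state
alone.

Fix an integer $N\ge1$, let $M=N|\Omega|$, and fix a $(p,d)$-algorithm for this $M$
that accepts or rejects. Let $W$ be a Haar random unitary on $\C^M$. Let $V$ be an
independent Haar random element of the group of unitaries on
$\C^\Omega\otimes\C^M$ that fix $\ket0$. If $A$ is a sampler for $\rho$, then so is
$(I\otimes W)AV$. Let $F(\rho)$ be the acceptance probability on this random
sampler.

The value $F(\rho)$ does not depend on the choice of $A$. Indeed, if $A'$ is another
sampler for $\rho$, then $A'\ket0=(I\otimes W_0)A\ket0$ for some unitary $W_0$. Hence
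$A'=(I\otimes W_0)AV_0$ for some $V_0$ fixing $\ket0$, and Haar measure is invariant.

\begin{lemma} \label{lem:hybrid}
Let $\rho,\rho'$ be density matrices on $\C^\Omega$.
\begin{enumerate}
\item[(a)] If $\psi,\psi'\in\C^\Omega\otimes\C^M$ are purifications of $\rho,\rho'$,
then $|F(\rho)-F(\rho')|\le pd\,\|\psi-\psi'\|$.
\item[(b)] If $\rho'\ge(1-1/N)\rho$, then $|F(\rho)-F(\rho')|\le2d\sqrt{p/N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on $V$ and $W$, absorb them into the algorithm, and defer all
measurements. Two acceptance probabilities differ by at most the Euclidean
distance between the final states.

(a) There is a unitary $G$ with $G\psi=\psi'$ and $\|G-I\|=\|\psi-\psi'\|$. If the
vectors are proportional, take a scalar. Otherwise let $G$ act on their span as
the element of $SU(2)$ taking $\psi$ to $\psi'$, and as the identity on the
orthogonal complement. On the span, $G-I$ is a multiple of a unitary, which gives
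the norm. Now choose $A$ with $A\ket0=\psi$. Replacing $A$ by $GA$ changes each of
the at most $pd$ calls by at most $\|G-I\|$ in operator norm.

(b) The matrix $\xi=N\rho'-(N-1)\rho$ is a density matrix. Let $B$ and $B'$ be
samplers for $\rho$ and $\xi$ on $\C^\Omega\otimes\C^{|\Omega|}$. Add an index
register $\C^N$ with basis $\ket1,\dots,\ket N$, and let $H$ be a unitary that takes
its initial state to the uniform superposition. Define
\[
O_0=B\otimes I,\qquad O_j=B\otimes(I-\proj j)+B'\otimes\proj j\quad(1\le j\le N).
\]
Then $O_0(I\otimes H)$ is a sampler for $\rho$, and $O_j(I\otimes H)$ is a sampler for
$\rho'$ for each $j\ge1$. Absorb $H$ into the algorithm as well.

In the run with $O_0$, let $q_{t,j}$ be the probability that at least one of the
index registers called in round $t$ holds $j$. Then $\sum_jq_{t,j}\le p$. A round
with $O_j$ agrees with a round with $O_0$ on states in which none of these registers
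holds $j$. Replacing the rounds one at a time, from the last to the first, shows
that the final states differ by at most $2\sum_{t=1}^d\sqrt{q_{t,j}}$. By
Cauchy--Schwarz, the average of this over $j$ is at most $2d\sqrt{p/N}$.
\end{proof}

\subsection{Testing}
We prove Theorem~\ref{thm:testing}(b). The statement for distributions follows from
the one for density matrices, because a sampler for the diagonal matrix $P$ is a
sampler for the distribution $P$.\medskip

\begin{proof}
Write $\kappa=\kappa_d(\rho_0,\rho_1)$ and $\rho=(\rho_0+\rho_1)/2$. If $\kappa=0$ then
$\rho_0=\rho_1$, so we may assume that $0<\kappa\le p\kappa\le1/1600$. Define $F$ with
$N=\lfloor d^2/\kappa\rfloor$, so that
\[
\frac{\kappa}{d^2}\le\frac1N\le\frac{2\kappa}{d^2}.
\]

On the real space of Hermitian matrices consider the seminorms $n_1(X)=\|X\|/d^2$
and $n_2(X)=\tr[\rho X^2]^{1/2}/d$. The functional $X\mapsto\tr[X(\rho_1-\rho_0)]$ is
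bounded by $\kappa\max\{n_1(X),n_2(X)\}$. Extend it by the Hahn--Banach theorem from
the pairs $(X,X)$ to all pairs $(X,X')$, with the bound
$\kappa\max\{n_1(X),n_2(X')\}$. This writes it as $f_1+f_2$ with $|f_i|\le\kappa n_i$.
Represent $f_1$ by the trace pairing and $f_2$ by the semidefinite inner product
$\Real\tr[\rho XX']$. We obtain Hermitian matrices $D$ and $L$ with
\begin{equation} \label{eq:split}
\rho_1-\rho_0=D+2(L\rho+\rho L),\qquad \|D\|_1\le\frac\kappa{d^2},\qquad
\tr[\rho L^2]\le\frac{\kappa^2}{16d^2}.
\end{equation}

Let $\eta=(I+L)\rho(I+L)$. Since $\rho_1=\rho+(\rho_1-\rho_0)/2$,
\[
\|\rho_1-\eta\|_1=\|D/2-L\rho L\|_1
\le\frac\kappa{2d^2}+\frac{\kappa^2}{16d^2}\le\frac\kappa{d^2}<1.
\]
In particular $|\tr\eta-1|\le\kappa/d^2$. So $\tilde\rho=\eta/\tr\eta$ is a density
matrix, and $\|\rho_1-\tilde\rho\|_1\le2\kappa/d^2$.

If $\psi$ purifies $\rho$, then the normalization of $(I+L)\psi$ purifies
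$\tilde\rho$. Its distance from $\psi$ is at most $2\|L\psi\|\le\kappa/(2d)$.
Lemma~\ref{lem:hybrid}(a) gives
\begin{equation} \label{eq:rotation}
|F(\rho)-F(\tilde\rho)|\le p\kappa/2.
\end{equation}

Next let $(\rho_1-\tilde\rho)_+$ be the positive part of $\rho_1-\tilde\rho$. Its trace
is $t=\frac12\|\rho_1-\tilde\rho\|_1\le1/N$. The density matrix
\[
\rho'=\frac{\tilde\rho+(\rho_1-\tilde\rho)_+}{1+t}
\]
satisfies both $\rho'\ge(1-1/N)\tilde\rho$ and $\rho'\ge(1-1/N)\rho_1$. Two
applications of Lemma~\ref{lem:hybrid}(b) give
\begin{equation} \label{eq:mixture}
|F(\tilde\rho)-F(\rho_1)|\le4d\sqrt{p/N}\le4\sqrt{2p\kappa}.
\end{equation}

Together, (\ref{eq:rotation}) and~(\ref{eq:mixture}) bound $|F(\rho)-F(\rho_1)|$.
Changing the signs of $D$ and $L$ gives the same bound for $|F(\rho)-F(\rho_0)|$.
Therefore
\[
|F(\rho_0)-F(\rho_1)|\le p\kappa+8\sqrt{2p\kappa}\le13\sqrt{p\kappa}
\le\frac{13}{40}<\frac13.
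\]
But $F(\rho_i)$ is an average of acceptance probabilities over samplers for
$\rho_i$. An algorithm with error probability at most $1/3$ would have
$|F(\rho_0)-F(\rho_1)|\ge1/3$.
\end{proof}

\subsection{Estimation}
A second use of duality proves Theorem~\ref{thm:estimation}(b).\medskip

\begin{proof}
Write $\Err(f)=\Err_{p,d}(f;P)$. We may assume that $\Err(Y)>0$. By the Hahn--Banach
theorem there is a linear functional $\Lambda$ on $\R^\Omega$ with
$\Lambda(Y)=\Err(Y)$ and $|\Lambda(f)|\le\Err(f)$ for all $f$. Since
$\Err(f)\le\E_P[|f|]$, we can write $\Lambda(f)=\E_P[hf]$ with $|h|\le1$. Since
$\Err(1)=0$, we have $\E_P[h]=0$. So $Q=(1+10^{-4}h)P$ is a distribution with
$|Q-P|\le10^{-4}P$, and
\begin{equation} \label{eq:gap}
\E_Q[Y]-\E_P[Y]=10^{-4}\Err(Y).
\end{equation}

Let $f$ satisfy the constraints in~(\ref{eq:kappa_classical}). Then
$\E_P[f^2]\le2d^2$ and $\osc(f)\le2d^2$, so
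\[
\E_Q[f]-\E_P[f]=10^{-4}\Lambda(f)\le10^{-4}\Err(f)\le\frac{4\cdot10^{-4}}{p}.
\]
Hence $p\,\kappa_d(P,Q)\le1/1600$. By Theorem~\ref{thm:testing}(b), no
$(p,d)$-algorithm distinguishes $P$ from $Q$. By~(\ref{eq:gap}), an estimator with
error less than $10^{-5}\Err(Y)$ would do so.
\end{proof}

\section{Applications} \label{sec:applications}
Let $d_0$ be an integer at least as large as the constants $C$ of
Theorems~\ref{thm:estimation} and~\ref{thm:testing}. For $d\ge d_0$ we apply their
upper bounds with $\lfloor d/d_0\rfloor$ in place of $d$. This gives
$(p,d)$-algorithms, and it changes $\Err_{p,d}$ and $\kappa_d$ only by constant
factors.

\subsection{Two hard pairs}
The lower bounds in Theorems~\ref{thm:bernstein} and~\ref{thm:tails} come from two
examples. In both, $p\kappa_d\le1/1600$. So by Theorem~\ref{thm:testing}(b), no
$(p,d)$-algorithm can guarantee an error below half the difference of the means.

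\begin{example} \label{ex:bias}
Let $Y=\pm v$, where $\P[Y=v]$ is either $\frac12+\delta$ or $\frac12-\delta$, and
$\delta=10^{-4}/(pd)$. The second moment constraint in~(\ref{eq:kappa_classical})
gives $\kappa_d\le4d\delta$. The means differ by $4v\delta$.
\end{example}

\begin{example} \label{ex:rare}
Let $Y\in\{0,v\}$, where $\P[Y=v]$ is either $0$ or $\delta=10^{-4}\tau$. The uniform
constraint in~(\ref{eq:kappa_classical}) gives $\kappa_d\le2d^2\delta$. The means
differ by $v\delta$.
\end{example}

\subsection{Moment classes}
Here is the proof of Theorem~\ref{thm:tails}.\medskip

\begin{proof}
For the upper bounds, let $Y_2$ be $Y$ clipped to an interval $[-b,b]$ and let
$Y_1=Y-Y_2$.

For $\mathcal Y_q$ take $b=\tau^{-1/q}$. Then $\E[|Y_1|]\le b^{1-q}=\tau^{1-1/q}$ and
$\osc(Y_2)\tau\le2\tau^{1-1/q}$. If $q\ge2$ then $\sigma(Y_2)\le1$. If $q<2$ then
$\E[Y_2^2]\le b^{2-q}$, so $\sigma(Y_2)/(pd)\le\sqrt{\tau b^{2-q}}=\tau^{1-1/q}$. In
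both cases
\begin{equation} \label{eq:moment}
\Err_{p,d}(Y)\le\frac1{pd}+4\tau^{1-1/q}.
\end{equation}

For $\mathcal G$ take $b=\sqrt{\log(2/\tau)}$. Markov's inequality gives
$\P[|Y|>t]\le2e^{-t^2}$, so $\E[|Y_1|]\le e^{-b^2}/b\le\tau$. Also $\sigma(Y_2)\le1$ by
Jensen's inequality. Hence $\Err_{p,d}(Y)\le1/(pd)+(1+2b)\tau$.

For the lower bounds, Example~\ref{ex:bias} with $v=1/2$ lies in all these classes
and gives the term $1/(pd)$. Example~\ref{ex:rare} gives the other term, with
$v=\delta^{-1/q}$ for $\mathcal Y_q$ and $v=\sqrt{\log(1+1/\delta)}$ for $\mathcal G$.
\end{proof}

\subsection{Bounded variables}
Next we prove Theorem~\ref{thm:bernstein}.\medskip

\begin{proof}
Taking $Y_1=0$ gives $\Err_{p,d}(Y)\le\sigma/(pd)+2b\tau$. Applying~(\ref{eq:moment})
with $q=2$ to $(Y-\mu)/\sigma$ gives $\Err_{p,d}(Y)\le\sigma/(pd)+4\sigma\sqrt\tau$.
These two inequalities prove the upper bound. For the lower bound use
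Example~\ref{ex:bias} with $v=\sigma$, and Example~\ref{ex:rare} with
$v=\min\{b,\sigma/\sqrt\delta\}$.
\end{proof}

\subsection{From total variation to Hellinger distance}
Finally we prove Theorem~\ref{thm:tv}.\medskip

\begin{proof}
For $d=1$ the constraint $\|X\|\le1$ implies $\tr[\rho X^2]\le1$. So
$\kappa_1=\|\rho_1-\rho_0\|_1\le2$, and $\kappa_{d_0}\le d_0^2\kappa_1$.
Theorem~\ref{thm:testing}(a) with $d=1$ shows that width $\lceil C/\kappa_1\rceil$ is
enough. Theorem~\ref{thm:testing}(b) with $d=d_0$ shows that the width must exceed
$1/(1600d_0^2\kappa_1)$.
\end{proof}

\begin{example}
For distributions $P\ne Q$ with average $S$, let
$\Delta^2=\sum_{\omega:S(\omega)>0}(P(\omega)-Q(\omega))^2/S(\omega)$. Since
$2S\le(\sqrt P+\sqrt Q)^2\le4S$, the number $\Delta$ is within a constant factor of the
Hellinger distance. By Cauchy--Schwarz, $\kappa_d(P,Q)\le d\Delta$. Equality holds when
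$d\ge2/\Delta$, because then $f=d(Q-P)/(S\Delta)$ satisfies the constraints
in~(\ref{eq:kappa_classical}). So for $p=1$, Theorem~\ref{thm:testing} says that the
optimal depth is of order $1/\Delta$, which is Belovs' theorem~\cite{Belovs} in this
input model. For every larger width, the optimal depth is within a constant factor of
the least $d$ with $p\,\kappa_d(P,Q)\ge1$.
\end{example}

\end{document}
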